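# Nonparametric Cointegration with Several Integrated Regressors: An Additive Kernel Ridge Regression Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the additive nonparametric regression of a time series on $d\ge2$ integrated regressors. Such regressors visit a bounded region at most logarithmically often, which has been the main obstacle to nonparametric cointegration beyond one regressor. We show that additivity removes the obstacle. For every $d$, kernel ridge regression followed by one smoothing step estimates each component, up to its unidentified constant, as accurately to first order as if the other components were known. The rate $n^{-\alpha/(4\alpha+2)}$ at smoothness $\alpha$ is minimax, and the studentized estimator is asymptotically standard normal. The components may be unbounded, the regressors correlated, and the errors serially dependent and endogenous. The proof reads the series as a panel of consecutive blocks and compares the profiled least squares criterion with its conditional expectation.

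## 1 Introduction

Nonlinear relations among trending series arise in studies of money demand, exchange rates, and emissions and output. They usually involve several trending regressors. Parametric theory was developed by Park and Phillips (2001) and Chang et al. (2001). For a single regressor, Karlsen et al. (2007) and Wang and Phillips (2009a,b) established the nonparametric theory. A scalar random walk falls in an interval of length $b$ about $\sqrt n\,b$ times, which leads to the rate $n^{-\alpha/(4\alpha+2)}$.

This argument fails for several regressors. A planar walk visits a bounded set only $O_P(\log n)$ times, and in higher dimensions it is transient. See Myklebust et al. (2012) and Tjøstheim (2020) for discussions of this barrier. Additivity is the usual remedy for high dimension, but its classical theory relies on a joint density that is bounded below (Stone, 1985).

The closest work is Schienle (2011), who treats additive models by smooth backfitting. That method needs recurrence of every pair of regressors, and its rates depend on the least recurrent pair. For two random walks the number of returns is logarithmic. Dong and Linton (2018) study an additive model with one integrated regressor, and Dong et al. (2016) reduce several regressors to a single index. To our knowledge, it has remained open whether general additive components can be estimated at the one-regressor rate when two or more regressors are integrated.

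We answer this question affirmatively. Our estimator is asymptotically equivalent to the infeasible estimator that knows all other components (Theorem 4.1). It yields standard confidence intervals (Theorem 4.2) and attains the minimax rate (Theorem 4.3). No pair of regressors has to return to the point of interest.

The main idea comes from the analysis of kernel ridge regression (KRR) for panel data by Zhao et al. (2017), which builds on Shang and Cheng (2013). They project out the unit effects and work in a random inner product, namely the conditional expectation of the profiled criterion plus the ridge penalty. We cut one time series into blocks and treat these as panel units. Once the level of a block is projected out, its conditional criterion dominates a variance under a product measure. The variance of an additive function then splits into its components. This replaces the missing density condition (Theorem 3.1).

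Two further devices are borrowed. Smoothing partial residuals to reach oracle efficiency follows Linton (1997) and Horowitz and Mammen (2004). Fitting nuisance functions on past data only is as in Luedtke and van der Laan (2016).

Section 2 describes the model and the function spaces. Section 3 treats the KRR estimator, and Section 4 treats inference on one component. All proofs are in Section 5.

## 2 Preliminary

### 2.1 Additive Models with Integrated Regressors

Fix $d\ge2$. We observe $(Y_t,X_t)$, $t=1,\dots,n$, where $X_t=(X_{1t},\dots,X_{dt})'$ and
$$Y_t=\mu+\sum_{j=1}^d g_j(X_{jt})+\epsilon_t,\qquad X_t=S_t+v_t,\qquad S_t=\sum_{s=-q}^t u_s. \tag{2.1}$$
Here $q\ge0$ is a fixed integer. Each $g_j$ is identified only up to a constant, so our target is the contrast
$$\theta=g_1(x)-g_1(x_0)$$
at two fixed points $x\ne x_0$. Other components are handled by relabeling.

**Assumption 1.**

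(a) The variables $\eta_t$, $t\in\mathbb Z$, are i.i.d. The innovation $u_t$ is a fixed function of $\eta_t$, and $(v_t,\epsilon_t)$ is a fixed function of the *window* $(\eta_{t-q},\dots,\eta_{t+q})$.

(b) $u_t$ has mean zero and a nonsingular covariance matrix $\Sigma$. The vector $u_t$ and each of its coordinates have bounded densities.

(c) $u_t$, $v_t$ and $\epsilon_t$ have finite fourth moments, $E\epsilon_t=0$, and $\sigma^2=E\epsilon_t^2>0$.

(d) For every $k\ge1$, the distribution of $X_{1,t+k}-X_{1t}$ has no atoms.

Part (a) lets the error depend on past, current and future innovations. This is the type of endogeneity considered by Wang and Phillips (2009b). The term $v_t$ accommodates finite moving average increments through the Beveridge–Nelson decomposition. Part (d) is automatic when $v_t=0$, and is used only to identify the asymptotic variance.

**Assumption 2.** Each $g_j$ is locally absolutely continuous. For some $\kappa\in(0,2]$ and $C_0>0$,
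$$\int_{-M}^M g_j'(y)^2\,dy\le C_0M^{3-\kappa}\qquad\text{for all }M\ge1.$$

Lipschitz functions satisfy this with $\kappa=2$, and smaller $\kappa$ permits faster, subquadratic growth. Let $\mathcal G$ be the class of such $(g_1,\dots,g_d)$. All stochastic orders below are uniform over $\mu\in\mathbb R$ and $\mathcal G$.

### 2.2 Kernel Ridge Regression

Choose an integer $N$ with $(\log n)^9\le N=n^{o(1)}$, and put
$$T=\lceil n/N\rceil,\qquad r=\sqrt T,\qquad \lambda=n^{-1/2+\kappa/4}.$$
*Block* $i$ consists of the times $t\le n$ in $((i-1)T,iT]$. A *cell* is an interval $[lr,(l+1)r)$ with $l\in\mathbb Z$. A *box* is a set $B=I_1\times\dots\times I_d$, where $I_j=[-l_jr,l_j'r)$ for integers $1\le l_j,l_j'\le N$.

The space $\mathcal H_j=\{h\in H^1(I_j):\int_{-r}^rh=0\}$, with squared norm $\int_{I_j}h'^2$, is a reproducing kernel Hilbert space. Let $\mathcal H(B)$ be the additive space of functions $h(y)=a+\sum_jh_j(y_j)$ with $a\in\mathbb R$ and $h_j\in\mathcal H_j$. For $i\le N-2$, we equip it with the random inner product whose quadratic form is
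$$\|h\|_{i,B}^2=\sum_{t\le iT}1_B(X_t)h(X_t)^2+\lambda\sum_{j}\int_{I_j}h_j'^2. \tag{2.2}$$

## 3 Estimation of the Additive Regression

### 3.1 Estimation Procedure

Levels near the extremes of a regressor are rarely visited, so we trim them. Call a box $B$ *$i$-admissible* if, for every $j$ and every cell in $I_j$, there are at least $N^{1/3}T$ times $t\le(i-1)T$ at which $X_t\in B$ and $X_{jt}$ lies in that cell.

The smallest box containing two $i$-admissible boxes is again $i$-admissible. So if any such box exists, there is a largest one, denoted $B_i$, and it increases with $i$. On this box we define
$$\widehat g^{(i)}=\widehat a^{(i)}+\sum_j\widehat g^{(i)}_j=\arg\min_{h\in\mathcal H(B_i)}\Big\{\sum_{t\le iT}1_{B_i}(X_t)\big(Y_t-h(X_t)\big)^2+\lambda\sum_j\int_{I_j}h_j'^2\Big\}. \tag{3.1}$$
This is an additive linear smoothing spline, computed from one linear system.

### 3.2 Rate of Convergence

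Our first result says that the components cannot cancel each other along the observed path.

**Theorem 3.1.** *Under Assumption 1 there is a constant $C$ such that, with probability tending to one, for all $i\le N-2$, all $i$-admissible $B$ and all $h\in\mathcal H(B)$,*
$$na^2+\sqrt n\sum_j\int_{I_j}h_j^2\le N^C\|h\|_{i,B}^2.$$

Up to the factor $N^C=n^{o(1)}$, each component therefore receives the same information as in a one-regressor model. Write $\bar g_j=(2r)^{-1}\int_{-r}^rg_j$.

**Theorem 3.2.** *Under Assumptions 1 and 2, with probability tending to one, for all $i\le N-2$ such that $B_i$ exists,*
$$\Big(\widehat a^{(i)}-\mu-\sum_j\bar g_j\Big)^2+\frac1{\sqrt n}\sum_j\int_{I_j}\big(\widehat g_j^{(i)}-g_j+\bar g_j\big)^2\le N^Cn^{-\kappa/12}.$$

We have not optimized this exponent, because any polynomial rate suffices in Section 4. The next result shows that little is trimmed.

**Proposition 3.3.** *Suppose Assumption 1 holds. Fix $\tau\in(0,1)$ and $\delta>0$, and let $i=\lfloor\tau n/T\rfloor$. With probability tending to one, $B_i$ exists and, for every $j$, its side $I_j$ contains*
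$$I_j(\tau,\delta)=\Big[\min_{t\le\tau n}X_{jt}+\delta\sqrt n,\ \max_{t\le\tau n}X_{jt}-\delta\sqrt n\Big].$$

## 4 Inference on One Component

### 4.1 Estimation Procedure

Let $K$ be a bounded function supported in $[-1,1]$ with $\int K=1$. Let the bandwidth satisfy
$$n^{-1/2+\gamma}\le b\le n^{-\gamma}\qquad\text{for some }\gamma>0, \tag{4.1}$$
and write $K_z(y)=b^{-1}K((y-z)/b)$.

**Step (a).** Let $t$ lie in block $i+2$, where $i\ge1$. If $B_i$ exists and $X_{jt}\in I_j$ for all $j\ge2$, set
$$w_t=1,\qquad R_t=Y_t-\sum_{j\ge2}\widehat g_j^{(i)}(X_{jt}).$$
In all other cases, including the first two blocks, set $w_t=R_t=0$.

**Step (b).** Smooth the partial residuals:
$$\widehat L_z=\sum_tw_tK_z(X_{1t}),\qquad \widehat m(z)=\widehat L_z^{-1}\sum_tw_tK_z(X_{1t})R_t,\qquad \widehat\theta=\widehat m(x)-\widehat m(x_0).$$

The *oracle* estimator $\theta^\star$ is Step (b) with $w_t=1$ and $R_t=Y_t-\sum_{j\ge2}g_j(X_{jt})$ for all $t$.

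### 4.2 Asymptotic Normality

Define
$$D=K_x-K_{x_0},\qquad L_n=\sum_{t\le n}K_x(X_{1t}),\qquad \varrho(z)=\int K(y)\{g_1(z+by)-g_1(z)\}\,dy.$$

**Theorem 4.1 (Bahadur representation).** *Under Assumptions 1 and 2 and (4.1),*
$$\widehat\theta-\theta=\varrho(x)-\varrho(x_0)+\frac1{L_n}\sum_{t\le n}D(X_{1t})\epsilon_t+o_P\big((\sqrt n\,b)^{-1/2}\big).$$
*The same expansion holds for $\theta^\star$. In particular, $\widehat\theta-\theta^\star=o_P((\sqrt n\,b)^{-1/2})$.*

The leading terms involve neither the other regressors nor their components. These components need only satisfy Assumption 2, however smooth $g_1$ is. The reason is that the path passes through $x$ and $x_0$ at nearly the same times, so the pilot errors largely cancel in the contrast.

Let $\mathcal L(\tau)$ be the occupation density at zero, up to time $\tau$, of a Brownian motion with variance $\Sigma_{11}$. We estimate $\sigma^2$ by
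$$\widehat\sigma^2=\frac{\sum_tw_t|K_x(X_{1t})|\{R_t-\widehat m(x)\}^2}{\sum_tw_t|K_x(X_{1t})|}.$$

**Theorem 4.2.** *Under the conditions of Theorem 4.1, $\widehat L_x/\sqrt n\overset d\to\mathcal L(1)$, $\widehat\sigma^2\to\sigma^2$ in probability, and*
$$\frac{(b\widehat L_x)^{1/2}}{\sqrt2\,\widehat\sigma\|K\|_2}\big\{\widehat\theta-\theta-\varrho(x)+\varrho(x_0)\big\}\overset d\to N(0,1).$$

If the bias $\varrho(x)-\varrho(x_0)$ is $o((\sqrt n\,b)^{-1/2})$, an asymptotically valid confidence interval is therefore
$$\widehat\theta\pm z\,\sqrt2\,\widehat\sigma\|K\|_2\,(b\widehat L_x)^{-1/2},$$
where $z$ is the usual normal quantile. No correction for endogeneity or serial correlation is needed.

### 4.3 Minimax Rate

For $\alpha\ge1$, let $\mathcal G^\alpha$ be the subclass of $\mathcal G$ in which $g_1$ has $\lceil\alpha\rceil-1$ derivatives, the last being Hölder of order $\alpha-\lceil\alpha\rceil+1$ with constant $C_0$.

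**Theorem 4.3.** *Suppose Assumption 1 holds.*

*(a) Let $b=n^{-1/(4\alpha+2)}$, and let the moments of $K$ of orders $1,\dots,\lceil\alpha\rceil-1$ vanish. Then $\widehat\theta-\theta=O_P(n^{-\alpha/(4\alpha+2)})$ uniformly over $\mathcal G^\alpha$.*

*(b) If the errors are i.i.d. normal and independent of the regressors, then for some $c>0$,*
$$\liminf_{n\to\infty}\ \inf_{\widetilde\theta}\ \sup_{\mathcal G^\alpha}P\big(|\widetilde\theta-\theta|\ge cn^{-\alpha/(4\alpha+2)}\big)\ge\tfrac14.$$

For $\alpha=2$ the rate is $n^{-1/5}$ in every dimension.

**Remark 4.1.** Our results concern contrasts, and we claim no optimal rate for the overall level of the regression function. They do not cover increments with infinitely many moving average terms, or singular $\Sigma$. The choices of $N$ and $\lambda$ serve the asymptotic argument and are not tuned for finite samples.

## 5 Appendix

Section A.1 collects auxiliary lemmas. Section A.2 proves the results of Section 3, and Section A.3 those of Section 4. The constants $c,C>0$ do not depend on $n$ and may change between occurrences.

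### A.1 Auxiliary Lemmas

Let $\mathcal F_s=\sigma(\eta_t:t\le s)$. A *window variable* $\xi_t$ is a fixed function of the window at $t$. We have $X_t=S_{t-q-1}+\Delta_t$, where $\Delta_t$ is a window variable independent of $S_{t-q-1}$. Let $p_k$ be the density of a sum of $k$ innovations, and let $y_{-j}$ be $y$ without its $j$th coordinate.

**Lemma A.1.**

*(a) $p_k\le Ck^{-d/2}$, and its one-dimensional marginals are at most $Ck^{-1/2}$. For each $M$ and all large $k$, $p_k\ge c_Mk^{-d/2}$ on $[-M\sqrt k,M\sqrt k]^d$.*

*(b) For all $z\in\mathbb R^d$, $\ \sup_{y_j}\int|p_k(y+z)-p_k(y)|\,dy_{-j}\le C(1+|z|)/k$.*

*Proof.* For a bounded density with finite nonsingular covariance, the density of the standardized sum converges uniformly to the normal density (Bhattacharya and Ranga Rao, 1976, Theorem 19.1). This gives (a).

Since $p_2$ is continuous, it dominates $\pi\psi$ for some $\pi>0$ and some probability density $\psi$ with finite Fisher information. So a sum of $k$ innovations contains a Binomial$(\lfloor k/2\rfloor,\pi)$ number of independent summands with density $\psi$. The Fisher information of $\psi^{*l}$ is at most $C/l$, whence $\|\nabla\psi^{*l}\|_1\le Cl^{-1/2}$. The binomial variable is of order $k$ outside an event of exponentially small probability. Therefore
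$$\|p_k(\cdot+z)-p_k\|_1\le C(1+|z|)k^{-1/2}.$$
For $k\ge2$, write $p_k=p_{\lfloor k/2\rfloor}*p_{\lceil k/2\rceil}$. Apply this bound to one factor and the marginal bound to the other to get (b). The case $k=1$ follows from (a). ∎

For an integrable window variable $\xi_t$, part (a) gives
$$E\{|\xi_tA(X_{jt})|\mid\mathcal F_s\}\le C\|A\|_1(t-s)^{-1/2}\quad(t\ge s+q+2),\qquad E|\xi_tA(X_{jt})|\le C\|A\|_1t^{-1/2}. \tag{A.1}$$

Let $\xi_t$ be a square integrable window variable and $A$ a bounded, compactly supported function on $\mathbb R$. Call $(\xi,A)$ *centered* in either of two cases:

- $E\xi_t=0$. We then put $\|A\|_*=\|A\|_1$.
- $\xi_t\equiv1$ and $\int A=0$. We then put $\|A\|_*=\int(1+|y|)|A(y)|\,dy$.

**Lemma A.2.** *Let $(\xi,A)$ be centered, let $f$ be an $\mathcal F_s$-measurable bounded function on $\mathbb R^{d-1}$, and let $t\ge s+q+2$. Then*
$$E\{\xi_tA(X_{jt})f(X_{-j,t})\mid\mathcal F_s\}=H(S_s),$$
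*where $H$ depends on $\mathcal F_s$ only through $f$, and*
$$\sup_{z_j}\|H(z_j,\cdot)\|_p\le\frac{C\|A\|_*\|f\|_p}{t-s},\qquad p\in\{2,\infty\}.$$

*Proof.* With $k=t-s-q-1$,
$$H(z)=E\Big\{\xi_t\int A(y_j)f(y_{-j})\,p_k(y-z-\Delta_t)\,dy\Big\},$$
where $f$ is held fixed. If $E\xi_t=0$, we may subtract $p_k(y-z)$ from the density. If $\int A=0$, we may subtract the same density with $y_j$ replaced by $0$.

For fixed $y_j$, $z_j$ and window, the inner integral is then a convolution of $f$ with a kernel. By Lemma A.1(b), the $L^1$ norm of this kernel is at most $C(1+|\Delta_t|)/k$ in the first case and $C(1+|y_j|)/k$ in the second. Young's and Minkowski's inequalities finish the proof. ∎

**Lemma A.3.** *Let $(\xi,A)$ be centered and $\zeta_t=\xi_tA(X_{jt})f_t(X_{-j,t})$.*

*(a) Suppose $|f_t|\le1$. For $t$ in block $i$, suppose $f_t$ is deterministic if $i\le2$ and $\mathcal F_{(i-2)T+q}$-measurable otherwise. Then, summing over any fixed set of times in $[1,n]$,*
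$$E\Big(\sum\zeta_t\Big)^2\le C\sum E\zeta_t^2+CN\|A\|_*\sum E|\zeta_t|\le C\sqrt n\big(\|A\|_2^2+N\|A\|_*\|A\|_1\big).$$

*(b) Suppose $\xi_t\equiv1$ and $f_t=f$ is $\mathcal F_s$-measurable. Then, summing over any fixed set of times in $(s+T/2,s+2T]$,*
$$E\Big\{\Big(\sum\zeta_t\Big)^2\,\Big|\,\mathcal F_s\Big\}\le CT^{1-d/2}\|f\|_2^2\big(\|A\|_2^2+\|A\|_*^2\log n\big).$$

*Proof.* By the Cauchy–Schwarz inequality, the pairs with $|t-t'|\le2q+1$ contribute at most a constant times the diagonal terms. Now let $t'\ge t+2q+2$.

(a) Let $t'$ lie in block $i$, and condition at time $\max\{t,(i-2)T\}+q$. Lemma A.2 with $p=\infty$ gives
$$|E\zeta_t\zeta_{t'}|\le \frac{C\|A\|_*E|\zeta_t|}{\min(t'-t,T)}.$$
The sum of the reciprocals over $t'$ is $O(\log n+N)=O(N)$. The second inequality follows from (A.1).

(b) Given $\mathcal F_s$ and the window at $t$, the density of $X_t$ is at most $CT^{-d/2}$. This bounds the diagonal terms. For the other terms, Lemma A.2 replaces $\zeta_{t'}$ by $H(S_{t+q})$, and $S_{t+q}-X_t$ is a window variable. Integrate over $X_t$ and apply the Cauchy–Schwarz inequality in $y_{-j}$, using $p=2$. This gives
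$$|E(\zeta_t\zeta_{t'}\mid\mathcal F_s)|\le \frac{CT^{-d/2}\|A\|_1\|A\|_*\|f\|_2^2}{t'-t}.$$
Summation proves (b). ∎

The next lemma is a form of the matrix Chernoff bound; see Tropp (2011, 2012).

**Lemma A.4.** *Let $Z_l$ be $k\times k$ random matrices adapted to a filtration $(\mathcal A_l)$, with $0\preceq Z_l\preceq\vartheta I$. For any $m$ and $y>0$, with probability at least $1-ke^{-y}$,*
$$\sum_{l\le m}Z_l\succeq\tfrac12\sum_{l\le m}E(Z_l\mid\mathcal A_{l-1})-\vartheta yI.$$

*Proof.* Since $e^{-z}\le1-z/2$ on $[0,1]$,
$$\log E(e^{-Z_l/\vartheta}\mid\mathcal A_{l-1})\preceq-E(Z_l\mid\mathcal A_{l-1})/(2\vartheta).$$
For fixed symmetric $H$ and random symmetric $Z$, Lieb's theorem gives $E\operatorname{tr}e^{H+Z}\le\operatorname{tr}\exp(H+\log Ee^Z)$ (Tropp, 2012, Corollary 3.3). Hence
$$\operatorname{tr}\exp\Big[\vartheta^{-1}\sum_{l\le m}\big\{\tfrac12E(Z_l\mid\mathcal A_{l-1})-Z_l\big\}\Big]$$
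is a supermartingale started at $k$. Apply Markov's inequality. ∎

We also need a strong approximation. Under finite fourth moments, an enlarged probability space carries a Brownian motion $W$ with covariance $\Sigma$ such that $\max_{t\le n}|S_t-W(t)|=o_P(n^{1/4})$ (Einmahl, 1989). Since $\max_{t\le n}|v_t|=O_P(n^{1/4})$, we obtain
$$\sup_{0<t\le n}|X_{\lceil t\rceil}-W(t)|=o_P(n^{1/3}). \tag{A.2}$$
Write $W^{(n)}(\tau)=n^{-1/2}W(n\tau)$. The law of this process does not depend on $n$.

### A.2 Proofs in Section 3.2

Divide the cells in $[-Nr,Nr)$ into *bins* of equal length $\beta\asymp n^{-1/2+\kappa/12}$. Then $\beta r\to\infty$ and $\sqrt n\beta^2\asymp\lambda n^{-\kappa/12}$. There are at most $N^C$ pairs $(i,B)$, and at most $n^2$ bins over all coordinates.

**Proof of Theorem 3.1.**

*Step 1: occupation of bins.* Fix a coordinate and a bin, and split $(s,s+T]$ into residue classes modulo $2q+2$. By (A.1), the conditional expectation of the number of future visits within one class is always at most $C\beta r$. Expanding the $p$th power and conditioning successively shows that the number of visits has conditional $p$th moment at most $p!(C\beta r)^p$.

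Let $\Gamma_s$ be the event that no bin, in any coordinate, is visited more than $C\beta r\log n$ times during $(s,s+T]$. For large $C$,
$$P(\Gamma_s^c\mid\mathcal F_{s+q})\le n^{-10}.$$
In particular, with probability tending to one,
$$\text{every bin is visited at most }N^C\beta\sqrt n\text{ times up to time }n. \tag{A.3}$$
By Markov's inequality with fourth moments, we may also assume that $|S_{s+q}-X_s|\le r$ for all $s\le n$.

*Step 2: the profiled criterion of one block.* Fix $(i,B)$. Consider functions $h=\sum_jh_j$, where $h_j$ is constant on the bins of $I_j$ and $\int_{-r}^rh_j=0$. For an interval $U\subset I_j$, let
$$V_U(h_j)=\min_{a}\int_U(h_j-a)^2.$$
Define $Q(h)=\sum_j\sum_UV_U(h_j)$, where $U$ runs over the unions of two adjacent cells in $I_j$. The means of $h_j$ on two adjacent cells differ by at most $C(V_U/r)^{1/2}$. Summing over at most $2N$ cells gives
$$\sum_j\int_{I_j}h_j^2\le CN^2Q(h). \tag{A.4}$$
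Thus $Q$ is a positive definite form on a space of dimension at most $n^2$.

If $X_s\in B$, let $U_j(s)$ be the union of the cell containing $X_{js}$ and its neighbors in $I_j$. Put $U(s)=\prod_jU_j(s)$, and note that $\sum_jV_{U_j(s)}(h_j)\le CQ(h)$. Define
$$Z_s(h)=\frac{1\{X_s\in B\}\,1_{\Gamma_s}}{T}\sum_{s<t<t'\le s+T}1\{X_t,X_{t'}\in U(s)\}\,\{h(X_t)-h(X_{t'})\}^2.$$
Pairwise differences remove the level of the block. So when $X_s\in B$, for every constant $a$,
$$Z_s(h)\le\sum_{s<t\le s+T}1_{U(s)}(X_t)\{a+h(X_t)\}^2. \tag{A.5}$$
Take $-a$ to be the sum of the means of the $h_j$ on $U_j(s)$, and use $\Gamma_s$. This gives $Z_s\le Cr(\log n)Q$. Without the factor $1_{\Gamma_s}$, the bound is $C(T/\beta)Q$.

Now suppose $X_s\in B$ and $|S_{s+q}-X_s|\le r$. Take $t-s\in(T/4,T/2]$ and $t'-s\in(3T/4,T]$. Condition on $\mathcal F_{s+q}$ and on the windows at $t$ and $t'$. With probability at least $1/2$, the window variables involved are at most $r$ in size. The remaining randomness consists of two independent sums, each with between $T/5$ and $T$ innovations.

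By Lemma A.1(a), the density of $(X_t,X_{t'})$ given $\mathcal F_{s+q}$ is therefore at least $cr^{-2d}$ on $U(s)\times U(s)$. Under the uniform distribution on the product set $U(s)$, the variance of $h$ is the sum of the variances of the $h_j$. Hence
$$E\{Z_s(h)\mid\mathcal F_{s+q}\}\ge cr\sum_jV_{U_j(s)}(h_j)-n^{-8}Q(h). \tag{A.6}$$

*Step 3: summing over blocks.* Fix an offset $o\in\{1,\dots,T\}$. Apply Lemma A.4, in a $Q$-orthonormal basis, to the forms $Z_s$ with $s=o+lT\le(i-1)T$. Take $\vartheta=Cr\log n$ and $y=10\log n$. A union bound makes the conclusion hold for all $(o,i,B)$ with probability tending to one.

For a fixed offset the time intervals are disjoint. Using (A.5) and (A.6) and averaging over $o$, we get, for every constant $a$,
$$\sum_{t\le iT}1_B(X_t)\{a+h(X_t)\}^2\ge\frac{cr}{T}\sum_{s\le(i-1)T}1_B(X_s)\sum_jV_{U_j(s)}(h_j)-Cr(\log n)^2Q(h).$$
If $B$ is $i$-admissible, the double sum is at least $N^{1/3}TQ(h)$. Since $N^{1/3}\ge(\log n)^3$, for large $n$,
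$$\sum_{t\le iT}1_B(X_t)\{a+h(X_t)\}^2\ge rQ(h). \tag{A.7}$$

*Step 4: general functions.* Let $h=a+\sum_jh_j\in\mathcal H(B)$, and obtain $\bar h=a+\sum_j\bar h_j$ by averaging each $h_j$ over bins. On each bin, $|h_j-\bar h_j|^2\le\beta\int_{\rm bin}h_j'^2$. So (A.3) gives
$$\sum_{t\le iT}1_B(X_t)(h-\bar h)^2(X_t)+\sqrt n\sum_j\int_{I_j}(h_j-\bar h_j)^2\le N^Cn^{-\kappa/12}\|h\|_{i,B}^2. \tag{A.8}$$
Combining (A.4), (A.7) and (A.8) yields $\sqrt n\sum_j\int h_j^2\le N^C\|h\|_{i,B}^2$.

Finally, an admissible box contains at least $T$ observations. By (A.3) and (A.8),
$$Ta^2\le2\sum_{t\le iT}1_B(X_t)\bar h(X_t)^2+N^C\sqrt n\sum_j\int_{I_j}\bar h_j^2\le N^C\|h\|_{i,B}^2.\qquad∎$$

**Proof of Theorem 3.2.** Write the regression function on $B=B_i$ as an element of $\mathcal H(B)$, with intercept $\mu+\sum_j\bar g_j$ and components $g_j-\bar g_j$. Let $e$ be the estimation error. The normal equations of (3.1) read
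$$\langle e,h\rangle_{i,B}=\sum_{t\le iT}1_B(X_t)\epsilon_th(X_t)-\lambda\sum_j\int_{I_j}g_j'h_j',\qquad h\in\mathcal H(B).$$
By Assumption 2, the last term is at most $N^Cn^{1/2-\kappa/8}\|h\|_{i,B}$ in absolute value.

Split the first term using $h=(h-\bar h)+\bar h$. With probability tending to one, $\sum_t\epsilon_t^2\le Nn$. By (A.8), the part involving $h-\bar h$ is then at most $N^Cn^{1/2-\kappa/24}\|h\|_{i,B}$.

For the part involving $\bar h$, fix any pair $(i,B)$ and define
$$G_{jl}=\sum_{t\le iT}1_B(X_t)1\{X_{jt}\in\text{bin }l\}\epsilon_t.$$
The first inequality of Lemma A.3(a) has $\|A\|_*\le\beta$ here. Summed over bins, it gives $\sum_{j,l}EG_{jl}^2\le Cn(1+N\beta)\le Cn$. So with probability tending to one, $\sum_{j,l}G_{jl}^2\le N^Cn$ for all pairs $(i,B)$ at once.

Absorb the intercept into $\bar h_1$. The Cauchy–Schwarz inequality and Theorem 3.1 then bound the part involving $\bar h$ by
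$$N^Cn^{1/2}\beta^{-1/2}n^{-1/4}\|h\|_{i,B}\le N^Cn^{1/2-\kappa/24}\|h\|_{i,B}.$$
Taking $h=e$ gives $\|e\|_{i,B}^2\le N^Cn^{1-\kappa/12}$. Theorem 3.1 completes the proof. ∎

**Proof of Proposition 3.3.** Consider $W^{(n)}$ on $[0,\tau]$. The following facts hold almost surely.

1. Each coordinate has a jointly continuous local time, which is positive at every level strictly inside its range. Positivity follows from the first Ray–Knight theorem, applied at the hitting times of rational levels (Revuz and Yor, 1999, Chapters VI and XI).
2. Each coordinate attains its maximum and its minimum at unique times, and $0$ is strictly inside its range.
3. No time is an extreme time of two coordinates. Otherwise the convex hull of a planar Brownian path would have a corner, whereas its boundary is $C^1$ (Cranston et al., 1989).

Fix $j$, and remove small open time intervals around the extreme times of the other coordinates. By fact 3, the $j$th coordinate stays in a compact subset of the interior of its range during these intervals. Its local time is bounded below on that subset. By continuity, we can shrink the intervals until they carry at most half of the local time at every level. Outside them, the other coordinates stay away from their extremes.

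Consequently, for every $\varepsilon>0$ there are $\delta'\in(0,\delta/3)$ and $c>0$ such that the following holds with probability at least $1-\varepsilon$:

- All extremes exceed $3\delta'$ in absolute value.
- For each $j$, restrict to the times when the other coordinates are at least $3\delta'$ from their extremes. The local time of coordinate $j$ accumulated at these times is at least $c$ at every level that is at least $\delta'$ inside its range.

Choose a box $B$ whose endpoints lie between $\delta'\sqrt n$ and $2\delta'\sqrt n$ inside the extremes of $W$ on $[0,\tau n]$. This is possible with probability at least $1-\varepsilon-o(1)$, because $r=o(\sqrt n)$ and $Nr/\sqrt n\to\infty$. The times between $(i-1)T$ and $\tau n$ carry vanishing local time.

The error in (A.2) is $o_P(r)$. Apply the occupation formula to the middle half of each cell. It shows that each cell of $I_j$ is visited at least $cr\sqrt n/4$ times, with $X_t\in B$, up to time $(i-1)T$. Since $r\sqrt n\asymp N^{1/2}T$, the box is $i$-admissible for large $n$. Its sides contain the intervals $I_j(\tau,\delta)$, and $\varepsilon$ is arbitrary. ∎

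### A.3 Proofs in Sections 4.2 and 4.3

Put $\omega_n=n^{1/4}b^{-1/2}$. By (4.1), $\omega_n=o(\sqrt n)$ and $N^Cb\to0$. Let $\mathcal L_n(\tau)$ be the occupation density of $W_1^{(n)}$ at zero, up to time $\tau$.

**Lemma A.5.** *Let the functions $A_n$ be supported in a fixed compact set, with $\int A_n=1$, $\|A_n\|_1\le C$ and $\|A_n\|_\infty\le C/b$. For each $\tau\le1$,*
$$n^{-1/2}\sum_{t\le n\tau}A_n(X_{1t})=\mathcal L_n(\tau)+o_P(1).$$

*Proof.* Let $A^\circ(y)=n^{-2/5}\psi(n^{-2/5}y)$, where $\psi$ is a compactly supported Lipschitz density. The pair $(1,A_n-A^\circ)$ is centered. By Lemma A.3(a), replacing $A_n$ by $A^\circ$ changes the sum by a variable with second moment $O(\sqrt n/b+Nn^{9/10})=o(n)$.

By (A.2), replacing $\sum A^\circ(X_{1t})$ by $\int_0^{n\tau}A^\circ(W_1(t))\,dt$ costs $O_P(n^{1/3-2/5}\sqrt n)$. The occupation formula and continuity of local time finish the proof. ∎

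**Lemma A.6.** *Let $A=A_n$ be bounded and compactly supported. Then*
$$\sum_t(1-w_t)|A(X_{1t})|=o_P(\sqrt n\|A\|_1),$$
$$\sum_t(1-w_t)\epsilon_tA(X_{1t})=o_P(n^{1/4}\|A\|_2)+O_P(n^{1/4}N^{1/2}\|A\|_1).$$

*Proof.* Fix $\tau_0\in(0,1)$, an integer $J>4/\tau_0$, and $\delta>0$. For $t\ge\tau_0n$, let $k=\lfloor Jt/n\rfloor-1$. Set $\widetilde w_t=1$ if $X_{jt}\in I_j(k/J,\delta)$ for all $j\ge2$. In all other cases, including $t<\tau_0n$, set $\widetilde w_t=w_t$.

By Proposition 3.3 and the monotonicity of $B_i$, we have $\widetilde w_t=w_t$ for all $t$ with probability tending to one. Moreover, for large $n$, $1-\widetilde w_t$ has the form $f_t(X_{-1,t})$ required in Lemma A.3(a).

For $t\ge\tau_0n$, define $\chi_t=0$ if every coordinate $X_{js}$ goes both above $X_{jt}+\delta\sqrt n$ and below $X_{jt}-\delta\sqrt n$ during $s\in[t-\tau_0n/2,\ t-2n/J]$. Otherwise let $\chi_t=1$. Then $1-\widetilde w_t\le\chi_t$.

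The variables $\chi_t$, $\epsilon_t$ and $X_t-S_{\lfloor t/3\rfloor}$ are jointly independent of $S_{\lfloor t/3\rfloor}$. Therefore
$$E\{\chi_t|A(X_{1t})|\}\le Ct^{-1/2}\|A\|_1E\chi_t,\qquad E\{\chi_t\epsilon_t^2A(X_{1t})^2\}\le Ct^{-1/2}\|A\|_2^2(E\chi_t)^{1/2}.$$
Brownian motion takes both signs immediately. By time reversal and (A.2), $\limsup_n\max_tE\chi_t$ can thus be made arbitrarily small by taking $J$ large and $\delta$ small.

By (A.1), the times $t<\tau_0n$ contribute at most $C\sqrt{\tau_0n}\|A\|_1$ and $C\sqrt{\tau_0n}\|A\|_2^2$ to the respective sums of expectations. The first claim follows from Markov's inequality. The second follows from the first inequality of Lemma A.3(a). ∎

**Proof of Theorem 4.1.**

*Denominators.* Lemmas A.5 and A.6 give
$$L_n=\sqrt n\mathcal L_n(1)+o_P(\sqrt n),\qquad \widehat L_x=L_n+o_P(\sqrt n).$$
Here $\mathcal L_n(1)$ has the law of $\mathcal L(1)$, which is almost surely positive. Lemma A.3(a), applied to the centered pair $(1,D)$, gives
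$$\widehat L_x-\widehat L_{x_0}=O_P(\omega_n). \tag{A.9}$$

*Decomposition.* For $t$ in block $i+2$, define
$$f_t(y)=1\{y_j\in I_j\text{ for all }j\ge2\}\sum_{j\ge2}\big(\widehat g_j^{(i)}-g_j+\bar g_j\big)(y_j).$$
Put $f_t=0$ if $B_i$ does not exist, and in the first two blocks. When $w_t=1$,
$$R_t=c_n+g_1(X_{1t})+\epsilon_t-f_t(X_{-1,t}),\qquad c_n=\mu+\sum_{j\ge2}\bar g_j.$$
The constant $c_n$ is the same for all blocks. For $z\in\{x,x_0\}$, put
$$A_z(y)=K_z(y)\{g_1(y)-g_1(z)-\varrho(z)\},\qquad F_z=\sum_tK_z(X_{1t})f_t(X_{-1,t}).$$
Then
$$\widehat m(z)=c_n+g_1(z)+\varrho(z)+\widehat L_z^{-1}\Big\{\sum_tw_tA_z(X_{1t})+\sum_tw_tK_z(X_{1t})\epsilon_t-F_z\Big\}. \tag{A.10}$$

*The first two sums.* We have $\int A_z=0$. By Assumption 2, $g_1$ is locally Hölder of order $1/2$, so $\|A_z\|_2^2=O(1)$ and $\|A_z\|_*=O(1)$. By Lemma A.3(a), the first sum in (A.10) is $o_P(\omega_n)$.

By Lemma A.6, the second sum equals $\sum_tK_z(X_{1t})\epsilon_t+o_P(\omega_n)$. By Lemma A.3(a), this is $O_P(\omega_n)$.

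*The pilot error.* By Theorem 3.2, with probability tending to one,
$$\|f_t\|_2^2\le n^{(d-1)/2-\kappa/13}\qquad\text{for all }t.$$
Replace $f_t$ by zero in any block where this fails. In block $i+2$ the modified function is still $\mathcal F_{iT+q}$-measurable. Lemma A.3(b) in each block, followed by Minkowski's inequality over blocks, gives
$$E(F_x-F_{x_0})^2\le N^Cn^{1/2-\kappa/13}/b=o(\omega_n^2).$$
The conditional density of $X_t$ is at most $CT^{-d/2}$, so also
$$E\sum_t|K_z(X_{1t})|f_t(X_{-1,t})^2\le N^Cn^{1/2-\kappa/13}. \tag{A.11}$$
By (A.1), (A.11) and the Cauchy–Schwarz inequality, $F_z=o_P(\sqrt n)$. With (A.9), this yields
$$\frac{F_x}{\widehat L_x}-\frac{F_{x_0}}{\widehat L_{x_0}}=\frac{F_x-F_{x_0}}{\widehat L_x}+\frac{F_{x_0}(\widehat L_{x_0}-\widehat L_x)}{\widehat L_x\widehat L_{x_0}}=o_P(\omega_n/\sqrt n).$$

Subtract (A.10) at $x_0$ from (A.10) at $x$, and note that $\omega_n/\sqrt n=(\sqrt n\,b)^{-1/2}$. This proves the expansion. For $\theta^\star$, repeat the argument with $w_t=1$ and $f_t=0$. ∎

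**Proof of Theorem 4.2.** The limit of $\widehat L_x/\sqrt n$ was obtained above. By (A.10), $\widehat m(x)=c_n+g_1(x)+o_P(1)$. Lemma A.3(a) with $\xi_t=\epsilon_t^2-\sigma^2$ gives
$$\sum_tw_t|K_x(X_{1t})|(\epsilon_t^2-\sigma^2)=o_P(\sqrt n).$$
Together with (A.11), this proves that $\widehat\sigma^2$ is consistent.

It remains to find the limit of $\omega_n^{-1}\sum_t\zeta_t$, where $\zeta_t=\epsilon_tD(X_{1t})$. We use the standard martingale route to mixed normality; compare Park and Phillips (2001) and Wang (2014).

*Martingale approximation.* Let $\ell=\lceil\log n\rceil$ and $\mathcal A_k=\mathcal F_{k\ell+q}$. Let $V_k$ be the sum of $\zeta_t$ over $(k-1)\ell+2q+2\le t\le k\ell$, and let $H_k=E(V_k\mid\mathcal A_{k-1})$. The omitted times satisfy $\sum t^{-1/2}=o(\sqrt n)$. By (A.1) and Lemma A.3(a), they contribute $o_P(\omega_n)$ to $\sum\zeta_t$ and $o_P(\omega_n^2)$ to $\sum\zeta_t^2$.

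Lemma A.2 gives $\sum_{k'\ge k}|E(V_{k'}\mid\mathcal A_{k-1})|\le C\log n$. Hence
$$E\Big(\sum_kH_k\Big)^2+E\sum_kH_k^2\le C\log n\sum_kE|V_k|\le C\sqrt n\log n=o(\omega_n^2).$$
It therefore suffices to study the $(\mathcal A_k)$-martingales
$$M_n(\tau)=\omega_n^{-1}\sum_{k\le n\tau/\ell}(V_k-H_k),\qquad \widetilde W_n(\tau)=n^{-1/2}S_{\lfloor n\tau/\ell\rfloor\ell+q}.$$

*Quadratic variation.* For a lag $l\ge2q+2$, (A.1) gives $E|\zeta_t\zeta_{t+l}|\le C(tl)^{-1/2}$. For $1\le l\le2q+1$, integrating over $S_{t-q-1}$ gives
$$E|\zeta_t\zeta_{t+l}|\le Ct^{-1/2}b^{-1}E\big[|\epsilon_t\epsilon_{t+l}|\,1\{\operatorname{dist}(X_{1,t+l}-X_{1t},\{0,\pm(x-x_0)\})\le2b\}\big].$$
The expectation on the right tends to zero by Assumption 1(d). So the cross terms in $\sum_kV_k^2$ are $o_P(\omega_n^2)$.

Put $A=D^2/\|D\|_2^2$, and note that $\|D\|_2^2=2\|K\|_2^2/b$ for small $b$. Lemma A.3(a) with $\xi_t=\epsilon_t^2-\sigma^2$, and then Lemma A.5, give
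$$[M_n](\tau)=2\sigma^2\|K\|_2^2\,\mathcal L_n(\tau)+o_P(1).$$
By monotonicity and the continuity of local time, this holds uniformly in $\tau$.

*Jumps and covariation.* By (A.1), the expected sum of fourth powers of the jumps of $M_n$ is at most
$$C\omega_n^{-4}\ell^3\sqrt n\,b^{-3}=C\ell^3/(\sqrt n\,b)\to0.$$
Hence the largest jump vanishes in $L^2$, and the predictable and optional quadratic variations are asymptotically equal. The same is true of $\widetilde W_n$.

Also $\sum_k|V_k-H_k|=O_P(\sqrt n)$, and the largest increment of $S$ over $\ell$ steps is $O_P(\ell n^{1/4})$. Thus $[M_n,\widetilde W_n]=O_P(\ell\sqrt b)=o_P(1)$ uniformly in $\tau$.

*The limit.* Consider a sequence of square integrable martingales with $C$-tight predictable variations and maximal jumps vanishing in $L^2$. Such a sequence is tight, its limit points are continuous local martingales, and its quadratic covariations converge jointly to those of the limit (Jacod and Shiryaev, 2003, Chapters VI and IX).

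By (A.2), $\widetilde W_n-W^{(n)}\to0$ uniformly in probability. So in any limit point $(M,W^\infty)$, the process $W^\infty$ is a Brownian motion, $\langle M,W^\infty\rangle=0$, and $\langle M\rangle=2\sigma^2\|K\|_2^2\mathcal L$. Here $\mathcal L$ is the local time of $W_1^\infty$ at zero.

Knight's theorem (Revuz and Yor, 1999, Section V.1) gives $M=W^*(\langle M\rangle)$ for a standard Brownian motion $W^*$ independent of $W^\infty$. Therefore
$$\Big(\omega_n^{-1}\sum_t\zeta_t,\ L_n/\sqrt n\Big)\overset d\to\Big(\sqrt2\,\sigma\|K\|_2\,\mathcal L(1)^{1/2}Z,\ \mathcal L(1)\Big),$$
where $Z$ is standard normal and independent of $\mathcal L(1)$. Theorem 4.1 completes the proof. ∎

**Proof of Theorem 4.3.** (a) Taylor expansion gives $\varrho(z)=O(b^\alpha)$ uniformly over $\mathcal G^\alpha$. By Lemma A.3(a), the stochastic term in Theorem 4.1 is $O_P((\sqrt n\,b)^{-1/2})$. Both orders equal $n^{-\alpha/(4\alpha+2)}$.

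(b) Set $\mu$ and $g_2,\dots,g_d$ to zero, and let $b=n^{-1/(4\alpha+2)}$. Compare $g_1=0$ with
$$g_1(y)=c'b^\alpha\psi((y-x)/b),$$
where $\psi$ is smooth, supported in $[-1,1]$, and $\psi(0)=1$. Both choices belong to $\mathcal G^\alpha$ when $c'$ is small. For large $n$, their contrasts differ by $c'b^\alpha$.

By (A.1), the Kullback–Leibler divergence between the two laws of the data is
$$\frac1{2\sigma^2}\sum_tEg_1(X_{1t})^2\le Cc'^2\sqrt n\,b^{2\alpha+1}=Cc'^2.$$
Choose $c'$ so that this is at most $1/2$. Pinsker's inequality and Le Cam's two-point bound give the claim with $c=c'/2$. ∎
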